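# Sharp bounds for canonical singularities, and the Kodaira dimension, of moduli of sheaves on elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to\mathbb P^1$ be an elliptic surface with $\kappa(X)=1$, $\chi(\mathcal O_X)=d$ and $\Lambda$ multiple fibers, whose singular fibers have type $I_1$ or $mI_0$. We study rank-two sheaves with trivial determinant on $X$, without assuming that $c_2$ is large.

(A) A sheaf that is stable on the generic fiber is at worst a canonical singularity of the moduli scheme if $\Lambda<5d+2-\sqrt{3d^2-4d+2}$. This bound is optimal for every $d$. No bound is needed if the multiple fibers are in general position.

(B) Under either hypothesis, we determine exactly the values $c_2\ge\max(2d,3)$ for which the whole Gieseker compactification has canonical singularities.

(C) For every $X$ and every $c_2\ge 2d$, each component containing a sheaf as in (A) has Kodaira dimension $2c_2-2d+1$.

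## 1. Introduction

Let $(X,H)$ be a smooth polarized complex surface. We write $M(c_2)$ for the moduli scheme of $H$-stable rank-two sheaves with trivial determinant and second Chern class $c_2$, and $\bar M(c_2)$ for the moduli scheme of semistable ones. For elliptic surfaces, Yamada [Y1], [Y2] posed the following problems.

**Question 1.1.** (1) When are the singularities of $M(c_2)$ canonical? (2) What is its Kodaira dimension?

We keep the hypotheses of [Y1].

**Setting 1.2.** The surface $X$ is minimal, with $\kappa(X)=1$, $q(X)=0$ and elliptic fibration $\pi:X\to\mathbb P^1$. Its singular fibers have type $I_1$ or $mI_0$. The multiple fibers are $m_iF_i$, over the points $p_1,\dots,p_\Lambda$. We put $d=\chi(\mathcal O_X)=1+p_g$. The polarization $H$ is $c_2$-suitable (Section 2.2).

A sheaf $E\in M(c_2)$ is of *Case I* if its restriction $E_\eta$ to the generic fiber has no line subbundle of degree $0$. Otherwise it is of *Case II* if $E_\eta$ is indecomposable, and of *Case III* if not.

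The main theorem of [Y1] shows that sheaves of Case I are at worst canonical singularities when $\Lambda\le2$ or $\Lambda\le 4(d+2)/7$. (This is the hypothesis of [Y1, Theorem 6.1]; the introduction there prints $7(d+2)/4$.) We find the optimal bound.

**Theorem 1.3.** (1) *Assume one of the following:*

- (a) $\Lambda<5d+2-\sqrt{3d^2-4d+2}$;
- (b) *the points $p_i$ are in general position (Definition 3.1).*

*Then, for every $c_2$, the scheme $M(c_2)$ is normal and l.c.i., with canonical singularities, at each sheaf of Case I.*

(2) *If $d\geq 1$ and $\Lambda$ violate (a), there is a surface $X$ with these invariants and a sheaf of Case I in $M(2d)$ at which the singularity is not canonical.*

Condition (a) holds whenever $\Lambda\le3d+2$, so it contains both ranges printed in [Y1]. For $d=1,2,3,4$ it allows $\Lambda\le5,9,12,16$. For a given Jacobian surface, (b) holds on a dense Zariski open set of tuples $(p_i)$.

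Next we treat all semistable sheaves. Let $\ell$ be the number of indices $i$ with $m_i\ge3$, and let $\ell_i$ be the number of such indices other than $i$. Put
$$B(0)=3d(d-1),\qquad B(l)=\Big\lceil\tfrac13(3d+l-2)(3d+l-1)\Big\rceil\quad(l\ge1).$$

**Theorem 1.4.** *Assume (a) or (b), and let $c_2\ge\max(2d,3)$. Then $\bar M(c_2)$ is normal with canonical singularities if and only if*
$$c_2>3p_g+\ell,\qquad 4c_2>B(\ell)+2,\qquad 4c_2>m_iB(\ell_i)\ \text{ for all } i. \tag{1.1}$$
*The "only if" part needs neither (a) nor (b).*

For example, let $d=1$, $\Lambda=2$, $3\le m_1\le m_2$ and $c_2\ge3$. Then the singularities are canonical exactly when $2c_2>m_2$. For these surfaces, [Y1] found that the quadratic terms of the local equation do not always decide the question. Without multiple fibers, (1.1) reads $c_2>3d-3$ and $4c_2>3d^2-3d+2$.

### 1.1. The Kodaira dimension

The expected value of the Kodaira dimension holds even where the singularities are not canonical.

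**Theorem 1.5.** *In Setting 1.2, sheaves of Case I exist if and only if $c_2\ge2d$. Every irreducible component $\mathcal M$ of $\bar M(c_2)$ that contains one has dimension $4c_2-3d$, and*
$$\kappa(\mathcal M)=2c_2-2d+1=\tfrac12(\dim\mathcal M+1-p_g).$$
*If moreover $c_2>3p_g+\ell$, there are no other components.*

### 1.2. Contents of this paper

Section 2 collects known facts. Section 3 studies spectral curves. Section 4 expresses a generator of the dualizing sheaf through the spectral curve, and Section 5 estimates its order along an arbitrary divisorial valuation. Sections 6 and 7 prove the positive parts of Theorems 1.3 and 1.4, and Section 8 proves the negative parts. Section 9 proves Theorem 1.5.

### 1.3. Background and earlier work

The spectral curve, the description of a general bundle, and parameter counts by elementary modifications go back to Friedman [Fr]; see also [FMW]. Yamada computed the $K$-dimension for generic $X$ and large $c_2$. She obtained the Kodaira dimension when $d=1$, the multiplicities are $(2,m)$, $X$ is generic and $M(c_2)$ is compact [Y1, Theorem 7.1]. The other cases appear as open problems in [Y2]. For surfaces of general type, see Li [Li].

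The proofs in [Y1] bound the rank of the quadratic part of the local equations. We do not use these equations and make no claim about that rank. We measure differential forms by the weight function of Mustață–Nicaise [MN], in Temkin's formulation [Te]. Reading hyperelliptic differentials from the clusters of branch points is familiar from arithmetic geometry; see [Ku].

**Notation.** We write $n=c_2$, $N=2n-2d+1$, $g=2n-d-1$ and $\theta=3d-3+\ell$. Thus $N+g=4n-3d$. The class of a fiber is $\mathfrak f$, and $V$ is the Vandermonde determinant. The symbol $[\,\cdot\,]$ around a statement is $1$ if it is true and $0$ otherwise. The *dimension* of a family of sheaves is its dimension as a stack, plus one.

## 2. Background materials

### 2.1. Elliptic surfaces

We have $K_X=(d-2)\mathfrak f+\sum(m_i-1)F_i$, and $\mathcal O(F_i)|_{F_i}$ has order $m_i$. A divisor is *vertical* if it is linearly equivalent to one supported on fibers. A *reduced fiber* is the reduction of a fiber.

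The Jacobian surface $J$ has an equation $y^2=x^3+g_2x+g_3$, with $g_k\in H^0(\mathbb P^1,\mathcal O(2kd))$. Its discriminant is squarefree and nonzero at the $p_i$. Any such $J$ with $d\geq1$, any such points and any multiplicities come from an algebraic surface $X$ [FM, Theorem I.6.12]. The cubic has no root in $\mathbb C(t)$, since otherwise the discriminant would have a square factor.

Let $J^\circ$ be the complement of the nodes of the fibers. The natural map $\operatorname{Pic}^0_{X/\mathbb P^1}\to J^\circ$ is étale and surjective, and it identifies line bundles that differ by multiples of the $F_i$. Over $p_i$ it is the quotient of $\hat F_i=\operatorname{Pic}^0(F_i)$ by $\langle\mathcal O(F_i)\rangle$. See [BLR, §9.5] and [LLR, Theorem 3.1].

### 2.2. Moduli of sheaves

The polarization $H$ is *$n$-suitable* if $D\cdot H$ and $D\cdot\mathfrak f$ have the same sign whenever $D^2\ge-n$ and $D\cdot\mathfrak f\ne0$. Then $E_\eta$ is semistable if $E$ is, and $E$ is stable if $E_\eta$ is [Fr, §2].

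Put $\mathcal F=R\mathcal Hom(E,E)_0$ and $\mathcal K=\det R\Gamma(\mathcal F)$. Every component of the stack of semistable sheaves has dimension at least $4n-3d$. Where equality holds, the stack is l.c.i., and its dualizing sheaf at simple sheaves is $\mathcal K$; see [HL, §4.5] and [HT]. The quotients of a rank-two bundle that have length $l$ and are supported at a given point form a family of dimension $2l-1$ [EL].

### 2.3. Orders of differential forms

Let $w$ be a divisorial valuation of a function field $\mathbb K/\mathbb C$, that is, a positive rational multiple of the order along a prime divisor on some model. For a differential form $\alpha$, let $w(\alpha)$ be its order with respect to the lattice of forms with logarithmic poles along that divisor. We use the following standard properties (cf. [MN], [Te]).

- We have $w(dz)\ge w(z)$ and $w(\alpha\wedge\beta)\ge w(\alpha)+w(\beta)$.
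- The number $w(\alpha)$ is unchanged by finite extensions of $\mathbb K$, which we make freely.
- A form of top degree is regular along the divisor if and only if $w(\alpha)>0$.
- For a monomial valuation in coordinates $z_i$, the order of $\bigwedge dz_i$ is the sum of the weights.
- For the Gauss extension to $\mathbb K(z_1,\dots,z_s)$, the lattice is the direct sum of the old lattice and the span of the $dz_i$.

## 3. Spectral curves and components of the moduli scheme

### 3.1. The spectral curve

Let $E$ be a flat family, over a regular base $S$, of torsion-free rank-two sheaves with vertical determinant, $c_2=n$ and semistable $E_\eta$. For a local Poincaré bundle $L$ of $\operatorname{Pic}^0_{X/\mathbb P^1}$, the determinant of the generically exact complex $R\pi_*(E\otimes L)$ defines an effective divisor. Since $\chi(E|_{F_i})=0$, this divisor is unchanged when $L$ is replaced by $L(F_i)$. It therefore descends to $J^\circ\times S$.

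Its closure in $J\times S$ is flat over $S$. On the geometric generic fiber it consists of the two Jordan–Hölder factors of $E_{\bar\eta}$, and its degree on the zero section is $-\chi(E)=n-2d$. So it has an equation $bx=a$, with
$$A=(a,b)\in H^0(\mathcal O(n))\oplus H^0(\mathcal O(n-2d)).$$
For $n\ge2d$ we obtain a map $h:E\mapsto[A]$ to a projective space $P$ of dimension $N$. Put
$$\Phi_t(a,b)=b(a^3+g_2ab^2+g_3b^3),\qquad \Delta(t)=\Phi_t(a(t),b(t)).$$

The following facts are immediate from the construction.

- The common zeros of $a$ and $b$ lie under the reduced fibers on which $E$ is not a semistable bundle.
- By Section 2.1, $b\ne0$ if and only if $\Delta\neq0$. In that case $E_{\bar\eta}=L\oplus L^{-1}$ with $L^2\not\simeq\mathcal O$, and $L$ has field of definition $\mathbb C(t)(\sqrt\Delta)$.
- The condition $b\neq0$ is open, because it says that $H^0(E_\eta)=0$.
- The sheaf is of Case I if and only if $\Delta$ is not a square. This forces $n\ge2d$.

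The same construction on $F_i$ gives a pair $U_i$ of sections of $\lambda_i=\det R\Gamma(E|_{F_i})^{-1}$. This pair is the equation of a symmetric divisor of degree two on $\hat F_i$. Filtering $\mathcal O_{m_iF_i}$ by the sheaves $\mathcal O_{F_i}(-kF_i)$, we get
$$A(p_i)=\text{unit}\cdot\operatorname{Nm}(U_i). \tag{3.1}$$
Here $\operatorname{Nm}:\mathbb C^2\to\mathbb C^2$ is homogeneous of degree $m_i$, has no nontrivial zero, and lifts the map $\hat F_i/\pm\to J_{p_i}/\pm$. Comparing branch points gives
$$\Phi_{p_i}(\operatorname{Nm}U)=\Psi_i(U)\,W_i(U)^2. \tag{3.2}$$
The quartic $\Psi_i$ vanishes at the points $\pm L$ with $L^2\simeq\mathcal O$. The form $W_i$, of degree $2m_i-2$, vanishes simply at the points with $L^2\simeq\mathcal O(kF_i)$ for some $0<k<m_i$.

If $m_i\ge3$, every root of $\Phi_{p_i}$ has a preimage that is not a root of $\Psi_i$. If $m_i=2$, the quadratic form $b(p_i)$ in $U_i$ divides $\Psi_i$.

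**Definition 3.1.** The points $p_i$ are *in general position* if, for every $n'\ge2d$ and every pair $A'$ of degrees $(n',n'-2d)$ with $b'\ne0$, the polynomial $\Delta_{A'}$ vanishes at no more than $2n'-2d+1$ of them.

The classes $[A']$ depend on $2n'-2d+1$ parameters, and only finitely many $n'$ matter. So this condition holds on a dense open set of tuples.

### 3.2. Dimension counts

**Lemma 3.2.** *Let $E$ be a bundle as in Section 3.1, semistable on every reduced fiber, with $b\ne0$. Let $\mathcal O(-G)\subset\mathcal F$ be the saturated subsheaf spanned by $H^0(\mathcal F_\eta)$, and let $f:E\to E(G)$ be the corresponding map. Write $G\sim n_0\mathfrak f+\sum k_iF_i$ with $0\le k_i<m_i$, and let $\Lambda'$ be the number of nonzero $k_i$. Then:*

- $\pi_*\mathcal F=\mathcal O(-n_0-\Lambda')$ *and* $R^1\pi_*\mathcal F/\mathrm{tors}=\mathcal O(n_0-d)$;
- *the torsion of $R^1\pi_*\mathcal F$ has length $4n-2d-2n_0-\Lambda'$;*
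- $n_0+\Lambda'\le2n-d$.

*Proof.* The first two items follow from relative duality and $\chi(\mathcal F)=3d-4n$. For the third it suffices to find torsion at each $p_i$ with $k=k_i\ne0$. Write $F=F_i$ and $m=m_i$.

Since $f|_F\ne0$, we have $E|_F=L_1\oplus L_2$ with $L_1\simeq L_2(kF)$. The obstruction to lifting $L_1$ from $lF$ to $(l+1)F$ lies in $H^1(\mathcal O_F(-(k+l)F))$. So $L_1$ lifts to $(m-k)F$.

On that curve the line bundle $\mathcal Hom(E/L_1,L_1)(-kF)$ is trivial, because it is trivial on $F$ and $\operatorname{Pic}(lF)=\operatorname{Pic}(F)$ for $l\le m$. It gives a section of $\mathcal F|_{mF}$ with leading term in $\mathcal Hom(L_2,L_1)$. Exchanging $(L_1,k)$ with $(L_2,m-k)$ gives an independent section. Thus $h^1(\mathcal F|_{mF})\ge2$, whereas $R^1\pi_*\mathcal F$ has rank one. ∎

**Proposition 3.3.** *Consider torsion-free rank-two sheaves with trivial determinant, $c_2=n$ and semistable $E_\eta$.*

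(1) *Those with a given $[A]$ and with $E_\eta\not\simeq\mathcal O^2$ form a family of dimension at most $g$.*

(2) *Those with $E_\eta\simeq\mathcal O^2$ form a family of dimension at most $3n-3+\ell$.*

*Proof.* We first reduce to bundles that are semistable on all reduced fibers. If $E^{\vee\vee}/E$ has length $l$, then $E$ depends on at most $3l$ parameters once $E^{\vee\vee}$ is given. It depends on at most $2l$ if the fibers meeting the support are prescribed.

Suppose that a bundle $E$ is unstable on a reduced fiber $F$. Let $E'$ be the kernel of the map to the destabilizing torsion-free quotient of $E|_F$, which has $\chi=-e<0$. Then $c_2(E')=c_2(E)-e$. The bundle $E$ is recovered from a rank-one torsion-free quotient of $E'|_F$ with $\chi=e$. The invertible quotients have tangent spaces of dimension $2e$. The others are pushed forward from the normalization of a nodal fiber and have at most $2e-1$ parameters.

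So this step costs at most $2e$ parameters if $F$ is prescribed, and at most $2e+1\le3e$ otherwise. Since $c_2$ stays nonnegative, the process ends.

In (1) the fibers are prescribed by $A$, and $g$ drops by $2e$ when $n$ drops by $e$. It therefore suffices to bound the dimension of the family of final bundles, which have vertical determinant. There are three cases.

*Suppose $b\neq0$.* Take a smooth irreducible family with $[A]$ constant. The zeros of $f^2\in H^0(2G)$ lie on multiple fibers, on nodal fibers, or over zeros of $\Delta$. After shrinking, taking an étale cover and rescaling, we may thus assume that $G$ and $f^2$ are constant. We claim that each Kodaira–Spencer class maps to zero in $R^1\pi_*\mathcal F$. It does so generically, since $A$ determines $E_{\bar\eta}$.

Near a fiber on which $f$ has no zero, the pair $(E,f)$ is locally constant, because $f$ is locally a companion matrix. So the class comes from the line bundle $R^1\pi_*\mathcal O(-G)$. This injects into $R^1\pi_*\mathcal F$, so the class vanishes there.

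If $f$ has a zero on $F$, then the image and cokernel of $f|_F$ are semistable of rank one and not invertible. So $F$ is nodal, and $E|_F$ is a nonsplit self-extension of the unique such sheaf with $\chi=0$. Then $h^0(\mathcal F|_F)=1$, and $R^1\pi_*\mathcal F$ has no torsion there. This proves the claim.

The dimension is therefore at most $-\chi(\pi_*\mathcal F)=n_0+\Lambda'-1$. By Lemma 3.2 this is at most $g$.

*Suppose $b=0$ and $E_\eta\not\simeq\mathcal O^2$.* Then $n=0$, and $E$ is an extension of $\mathcal O(D')$ by $\mathcal O(D)$, with $D$ and $D'$ vertical, that does not split on $X_\eta$. The line bundle $R^1\pi_*\mathcal O(D-D')$ thus has a nonzero section, so $h^2(D-D')=0$. These extensions have dimension $-\chi(D-D')-1=-d-1=g$.

*Suppose $E_\eta\simeq\mathcal O^2$.* Make the local base changes that remove the multiple fibers. Then $\pi^*\pi_*E\to E$ is an isomorphism, because independent sections of a semistable bundle of degree $0$ span a trivial subbundle. So $E$ comes from the orbifold base and has $c_2=0$.

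Such bundles have dimension $-3$ plus the number of $p_i$ at which the isotropy group does not act by scalars. For $m_i=2$, a non-scalar action makes $\det E|_{F_i}$ nontrivial. Then some modification took place on $F_i$, and it cost only $2e\le3e-1$ parameters. This gives (2). ∎

Call a component of $\bar M(n)$ *main* if it dominates $P$. By Proposition 3.3 and Section 2.2, every component containing a sheaf with $b\ne0$ is main and has dimension $N+g$. If $n>\theta$, every component of the stack of semistable sheaves dominates $P$.

### 3.3. The general fiber

Let $n\geq2d$. By Bertini's theorem, a general $A$ has $\Delta$ squarefree and nonzero under all singular fibers. The spectral curve $C:y^2=\Delta$ is then smooth of genus $g$.

**Proposition 3.4.** *Let $A$ be general, over any algebraically closed extension of $\mathbb C$.*

(1) *Every $E\in h^{-1}(A)$ has an endomorphism $f:E\to E((2n-d)\mathfrak f)$ with $f^2=\Delta$. It induces isomorphisms $\pi_*\mathcal F=\mathcal O(d-2n)$ and $R^1\pi_*\mathcal F=\mathcal O(2n-2d)$. In particular $E$ is unobstructed.*

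(2) *Each component of $h^{-1}(A)$ is an orbit of $\operatorname{Pic}^0(C)$ with finite stabilizer.*

(3) *Any choice of preimages $[U_i]$ of the points $[A(p_i)]$ is realized by some $E\in h^{-1}(A)$.*

*Proof.* (1) We have $\Lambda'=0$ in Lemma 3.2, since $k_i\ne0$ would force $\Delta(p_i)=0$. The eigenvalues of $f$ generate the field of definition of its eigenbundles, so $f^2$ is $\Delta$ times a square. Hence $n_0\ge2n-d$. The lemma now gives equality and the absence of torsion.

(2) Through $f$, the bundle $E$ is a module over $\pi^*\mathcal O_C$, so we can twist it by $\operatorname{Pic}^0(C)$. The differential of this action is the injection $H^1(\mathcal O_C)=H^1(\pi_*\mathcal F)\to H^1(\mathcal F)$. Now use Proposition 3.3.

(3) By Tsen's theorem, the point of $J$ given by $C$ is represented by a line bundle on the smooth surface $X\times_{\mathbb P^1}C$. Its direct image on $X$ is semistable on all reduced fibers and has spectral curve $C$ and vertical determinant.

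The preimage of $F_i$ is a disjoint union $F_i'\sqcup F_i''$. Twisting by the $F_i'$ and by fibers over $C$ makes the determinant trivial. Twisting by multiples of $F_i'-F_i''$ then moves $[U_i]$ through all $m_i$ preimages. ∎

## 4. A criterion for singularities to be canonical

Let $\mathcal M$ be a main component and $w$ a divisorial valuation of $\mathbb C(\mathcal M)$. After a finite extension $\mathbb K$, the generic sheaf extends to a semistable family $E$ over the valuation ring [HL, Theorem 2.B.1]. A generator of $\mathcal K$ for this family is a form $\omega$ of top degree on $\mathbb K$.

The valuation of a polynomial or a vector is the minimum over its coefficients. Scale $A$ so that one coefficient is $1$ and $w(A)=0$. Let $\delta$ apply the exterior derivative to coefficients, and put
$$q(t)=b\,\delta a-a\,\delta b=\sum_{l=0}^{N-1}q_lt^l,\qquad \Omega=q_0\wedge\dots\wedge q_{N-1}.$$

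By Proposition 3.4(2), the generic sheaf is obtained from a sheaf defined over $\overline{\mathbb C(P)}$ by twisting by $g$ points of $C$, minus a divisor defined over $\overline{\mathbb C(P)}$. Let $t_1,\dots,t_g$ be the images of these points in $\mathbb P^1$, and set
$$\omega_0=\Omega\wedge\frac{V(t_1,\dots,t_g)\,dt_1\wedge\dots\wedge dt_g}{\prod_l\sqrt{\Delta(t_l)}}.$$

**Proposition 4.1.** *We have*
$$w(\omega)=w(\omega_0)-\sum_iw(W_i(U_i)).$$

*Proof.* We begin with a smooth curve $F$ of genus one. The stack of rank-two coherent sheaves $G$ on $F$ with trivial determinant is smooth. Outside codimension two, $G$ is either $L\oplus L^{-1}$ with $L^2\not\simeq\mathcal O$, or a nonsplit self-extension of a 2-torsion line bundle. There $[U]$ is a local coordinate. Let $\Psi$ be the quartic defined as in (3.2). We note two facts.

(i) Let $\tau\ne\mathcal O$ have degree $0$. The canonical section of $\det R\Gamma(R\mathcal Hom(G,G)_0\otimes\tau)^{-1}$ vanishes simply for each of the conditions $L^{\pm2}\simeq\tau$. For $F=F_i$, the product of these sections over $\tau=\mathcal O(kF_i)$, $0<k<m_i$, is therefore a unit times $W_i(U_i)^2$.

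(ii) Where $\Psi(U)\neq0$, duality identifies $\det R\Gamma(R\mathcal Hom(G,G)_0)$ with the square of the line $H^0(\mathcal End_0G)$. The element $f\otimes f$, with $f^2=\Psi(U)$, extends to a generator everywhere. Indeed, near a self-extension, a versal family is the direct image of the Poincaré bundle under $z\mapsto z^2$, where $z$ is an odd coordinate on $\operatorname{Pic}^0F$. There $H^0$ is generated by multiplication by $z$, and $z^2$ is a local equation of $\Psi$.

Now return to $E$. By Proposition 3.4(1), the line $\det R\Gamma(\mathcal F(k\mathfrak f))$ is identified over $\mathbb K$ with
$$\det R\Gamma(\mathcal O(k+d-2n))\otimes\det R\Gamma(\mathcal O(k+2n-2d))^{-1}.$$
This line is defined over $\mathbb C$, so it has a generator $e_k$ that is unique up to $\mathbb C^*$. Let $v_k$ be the order of $e_k$ in the lattice given by the family $E$. Restricting to a general fiber and applying (ii) shows that $v_{k+1}=v_k$.

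Over $\mathbb K$, the map $R\pi_*\mathcal F((d-2)\mathfrak f)\to R\pi_*\mathcal F(K_X)$ is an isomorphism. By (i), the image of $e_{d-2}$ has order $v_{d-2}-2\sum w(W_i)$ in $\det R\Gamma(\mathcal F(K_X))$. Serre duality pairs this lattice perfectly with $\mathcal K$. It pairs $e_{d-2}$ with $e_0$ to a nonzero constant, because it induces Serre duality on $\mathbb P^1$. Hence $v_0=\sum w(W_i)$.

It remains to identify $e_0$ with $\omega_0$ up to a constant. On a general fiber $f=\operatorname{diag}(\sqrt\Delta,-\sqrt\Delta)$, and a derivation $\partial$ has Kodaira–Spencer class $\pm\operatorname{diag}(\partial x/y,-\partial x/y)$. Here $x=a/b$ and $y=\sqrt\Delta/b^2$. So the map $H^1(\mathcal F)\to H^0(\mathcal O(2n-2d))$ is a constant times $q$.

Its kernel is $H^1(\mathcal O_C)$. The basis of this kernel defined over $\mathbb C$ is dual to the forms $t^ldt/\sqrt\Delta$, $0\le l<g$. The wedge product of these forms pulls back under the Abel map to the second factor of $\omega_0$. ∎

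A polystable sheaf has summands of fiber degree zero. Its automorphisms therefore act trivially on $\mathcal K$ and $\lambda_i$, and these line bundles descend to $\bar M(n)$ [HL, Theorem 4.2.15].

**Lemma 4.2.** (1) *The open set $\{b\ne0\}\subset M(n)$ is l.c.i. It is normal with canonical singularities if and only if $w(\omega)>0$ for all $w$ centered on it.*

(2) *Let $n\ge\max(2d,3)$. If $n>\theta$ and $w(\omega)>0$ for all $w$ on all main components, then $\bar M(n)$ is normal with canonical singularities. Conversely, if it has canonical singularities, then $w(\omega)>0$ for all such $w$.*

*Proof.* (1) By Section 3, this open set is l.c.i. and generically smooth, with dualizing sheaf $\mathcal K$. If a generator of $\mathcal K$ is regular on the normalization, then the conductor is trivial and the scheme is normal. The rest is the definition of canonical singularities.

(2) For $n>\theta$, the whole stack is l.c.i. and generically smooth. The argument of (1) shows that it is normal at simple sheaves. A non-simple semistable sheaf is a direct sum or a self-extension of rank-one sheaves. These have dimension at most $2n-1\le4n-3d-2$. So the stack is normal, and hence so is $\bar M(n)$.

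The strictly semistable points of $\bar M(n)$ have dimension at most $2n\le4n-3d-2$. On a normal main component, $\mathcal K$ is therefore the canonical sheaf. Both assertions follow. ∎

If $w$ is trivial on $\mathbb C(P)$, its center lies in the smooth locus, so $w(\omega)>0$. From now on we assume that $w$ is nontrivial on $\mathbb C(P)$.

## 5. Estimating the order of the canonical form

We allow slightly more general data, for use in Section 9. Fix a set $I\subset\{1,\dots,\Lambda\}$ and *weights* $\mu_i>\epsilon_i\in\{0,1\}$ for $i\in I$. Put
$$\mathcal A(w)=2w(\omega_0)+\sum_{i\in I}\Big(-w(\Delta(p_i))+(\mu_i-\epsilon_i)\,w(A(p_i))+\epsilon_i\,w(b(p_i))\Big).$$
The *standard weights* are $(\mu_i,\epsilon_i)=(4/m_i,0)$ for $m_i\ge3$, and $(2,1)$ for $m_i=2$. For these weights, (3.1) and the remark after (3.2) give
$$w(\Psi_i(U_i))\ge(\mu_i-\epsilon_i)\,w(A(p_i))+\epsilon_i\,w(b(p_i)). \tag{5.1}$$
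By (3.2) and Proposition 4.1, $2w(\omega)\ge\mathcal A(w)$ when $I$ contains all indices and the weights are standard.

### 5.1. The tree of discs

Extend $w$ to $\bar{\mathbb K}$. Choose the coordinate $t$ so that the $p_i$, the $t_l$ and all roots of $a\Delta$ are integral.

The discs $D=\{z:w(z-c)\ge s\}$, with $c$ integral and *depth* $s\ge0$, form a tree. Its root is the disc of depth $0$, and integrals are taken with respect to depth. Let $w_D$ be the Gauss valuation of $D$. For a polynomial, the slope of $w_D$ is the number of its roots in $D$.

Let $\nu$ and $r$ be the slopes of $w_D(\Delta)$ and $w_D(A)$. The function
$$u(D)=w_D(\Delta)-4w_D(A)\ge0$$
has slope $j=\nu-4r$. Its value $u_0$ at the root is $w(b)$. If $r>0$ then $\nu>0$: either $b$ has $r$ roots in $D$, or the cubic factor of $\Delta$ has $3r$.

Let $\mathcal T$ be the subtree of discs that contain a root of $\Delta$. A disc other than the root is *marked* if it contains some $p_i$ with $i\in I$. Divide $\mathcal T$ into finitely many edges on which $\nu$, $r$ and the marking are constant. The unbounded edges are unmarked and have $\nu=1$, $r=0$.

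Call $D$ *good* if $u(D)>0$ and the reduction of $a/b$ at $D$ is a simple root of the reduced quartic $\Phi$. An edge is *outer* if all discs between the root and its interior, the root excluded, are good. The other edges are *inner*. A vertex with $u=0$ at the lower end of an outer edge is an *exit*.

**Lemma 5.1.** (1) *At the lower end of an outer edge, if it is not an exit, all edges below are outer, and $r$ and $j$ are additive.*

(2) *The edge above an exit has $j=-k<0$, and at least $k+1$ edges of $\mathcal T$ descend from the exit.*

(3) $\int_{\rm outer}rj=-nu_0$.

*Proof.* Rescale the vertex to the unit disc and reduce $A$ to a pair $(\bar a,\bar b)$. The quartic reduces to a form $\bar\Phi$ with constant coefficients and at least three distinct roots. On the edge above, $r=\max(\deg\bar a,\deg\bar b)$. On the edges below, $r$ is the order of a common zero of $\bar a$ and $\bar b$.

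If $u>0$, then $\bar a/\bar b$ is constant and equal to a root of $\bar\Phi$. The reduction of $a/b$ is the same on nearby discs. This gives (1).

At an exit, $\bar\Phi(\bar a,\bar b)$ has degree $4r-k$. So $\bar a/\bar b$ is nonconstant, and it takes a simple root of $\bar\Phi$ with multiplicity $k$ at $\infty$. Its degree is thus at least $k$. By Riemann–Hurwitz, three roots of $\bar\Phi$ have at least $k+2$ preimages, of which one is $\infty$. This gives (2).

By (1), on the outer edges $r$ is a sum of indicator functions of paths from the root to exits. The integral of $j$ along each path is $-u_0$. If $u_0>0$, there are $n$ paths, one for each root of $a$. This gives (3). ∎

### 5.2. The basic inequality

A *load* is a nonnegative real function $\sigma$ on the edges of $\mathcal T$ with three properties:

- it vanishes on the unbounded edges;
- its value on each edge is at least the sum of its values on the edges immediately below;
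- its sum over the top edges is at most $N$.

For an integer $\sigma\geq0$ put
$$T(\sigma)=\sigma(\nu+1-\sigma)-\begin{cases}\lfloor(\nu-1)^2/4\rfloor+2[\sigma>0]&\text{on unmarked edges},\\ \lfloor(\nu+1)^2/4\rfloor-\mu_ir&\text{on edges containing }p_i.\end{cases}$$
Extend $T$ linearly between consecutive integers. Put $u_i=w(b(p_i))-w(A(p_i))\ge0$.

**Proposition 5.2.** *For every load $\sigma$,*
$$\mathcal A(w)\ge(2N-g-|I|)\,u_0+\int_{\mathcal T}T(\sigma)+\int_{\rm outer}\sigma j+\sum_{i\in I}\epsilon_iu_i.$$

*Proof.* **Step 1.** The form $\Omega\wedge dc$ vanishes whenever $c$ is algebraic over $\mathbb C(P)$. In $\omega_0$ we may therefore replace $dt_l$ by $d(t_l-c_l)$, where $c_l$ is a root of $\Delta$ nearest to $t_l$. If $s$ denotes the number of the $t_l$ in a disc, we get
$$2w(\omega_0)\ge2w(\Omega)-gu_0+\int_{\mathcal T}s(s+1-\nu)\ge2w(\Omega)-gu_0-\int_{\mathcal T}\lfloor(\nu-1)^2/4\rfloor. \tag{5.2}$$
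Also
$$w(\Delta(p_i))=u_0+\int_{D\ni p_i}\nu,\qquad w(A(p_i))=\int_{D\ni p_i}r.$$

**Step 2.** Suppose that $\sigma$ is integral. Choose vertices $D_1,\dots,D_N$, possibly repeated or equal to the root, so that exactly $\sigma$ of them lie below each edge. Let $\xi_l=c_l'+\gamma_lz_l$ be independent generic points of these discs, in a Gauss extension of $\mathbb K$. Looking at the component that contains all the $dz_l$, we find
$$w(\Omega)\ge w\big(\Omega\wedge\textstyle\bigwedge d\xi_l\big)-\sum w(\gamma_l),\qquad \sum w(\gamma_l)=\int\sigma.$$

Let $(\xi_l,x_l,y_l)\in J$ be a point of $C$ over $\xi_l$. Then
$$\frac{q(\xi_l)\wedge d\xi_l}{\sqrt{\Delta(\xi_l)}}=\frac{dx_l\wedge d\xi_l}{y_l}.$$
The right side is the pullback of a regular two-form on $J$, and we can write it as $\beta_l\wedge d\xi_l$ with $w(\beta_l)\ge0$. At a smooth point of a fiber, $\beta_l$ is a regular multiple of $dz$ for a fiber coordinate $z$. At a node with equation $t-p=zz'$, it is a regular multiple of $dz/z$.

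If $D_l$ is good, we can take $z=y$ or $z=x/y$, and then $2w(\beta_l)\ge u(D_l)$. In all cases, $2w(\beta_l)$ is at least $u_0$ plus the integral of $j$ over the outer edges above $D_l$, since this quantity is $0$ once the path meets an inner edge.

Next replace each $d\xi_l$ by the differential of the difference between $\xi_l$ and the nearest among the earlier $\xi$'s and the marked points $p_i$. This gives
$$w\big(\textstyle\bigwedge d\xi_l\big)\ge\int\big(\sigma-[\sigma>0,\ \text{unmarked}]\big).$$
Finally, we have
$$\bigwedge q(\xi_l)=\pm V(\xi)\,\Omega,\qquad 2w(V(\xi))=\int\sigma(\sigma-1),\qquad \sum w(\Delta(\xi_l))=Nu_0+\int\sigma\nu.$$
Together these yield
$$2w(\Omega)\ge2Nu_0+\int_{\mathcal T}\big(\sigma(\nu+1-\sigma)-2[\sigma>0,\ \text{unmarked}]\big)+\int_{\rm outer}\sigma j.$$
Combining this with Step 1 proves the proposition for integral loads.

**Step 3.** For a real load, assign to each edge a half-open interval of length $\sigma$ in $[0,N)$. Choose them so that the intervals of the edges below a vertex are disjoint and lie in the interval of the edge above. Those of the top edges are also to be disjoint.

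For $\lambda\in[0,1)$, the number of points of $\lambda+\mathbb Z$ in each interval defines an integral load. On each edge it takes the values $\lfloor\sigma\rfloor$ and $\lceil\sigma\rceil$, with mean $\sigma$. Now average over $\lambda$. ∎

### 5.3. The choice of the load

On inner edges we take
$$\sigma=\lfloor(\nu-1)/2\rfloor+[\text{marked}].$$
This satisfies the load inequality at every vertex below an inner edge. It gives $T=2\sigma-2[\sigma>0]\geq0$ on unmarked edges, and $T=\mu_ir\geq0$ on marked ones.

On bounded outer edges we take $\sigma=2r+s$, where $s$ will be chosen below and $s=j$ whenever $j\le0$. On unbounded edges we take $\sigma=0$; they contribute nothing.

The load inequality holds at an exit. Indeed, by Lemma 5.1(2) the sum over the edges below is an integer that is at most
$$\tfrac12\big(4r-k-(k+1)\big)+1=2r-k+\tfrac12.$$
It thus remains to make $s$ superadditive at the other outer vertices and to check the sum at the root. Nonnegativity of $\sigma$ then follows by induction from the bottom.

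On an outer edge, $T(\sigma)+\sigma j=2rj+S(s)$. Here $S$ is the piecewise linear function whose values at integers are
$$S(s)=s(2j+1-s)-\begin{cases}\lfloor(j-1)^2/4\rfloor-4r+2[\sigma>0]&\text{(unmarked)},\\ \lfloor(j+1)^2/4\rfloor-\mu_ir&\text{(marked)}.\end{cases}$$
By Lemma 5.1(3) and $2N-g-2n=3-3d$, Proposition 5.2 becomes
$$\mathcal A(w)\ge(3-3d-|I|)\,u_0+\int_{\rm inner}T+\int_{\rm outer}S+\sum_{i\in I}\epsilon_iu_i. \tag{5.3}$$

Put $\psi(k)=k^2-\lfloor(k+1)^2/4\rfloor\ge0$. For $s=j=-k$ and $\sigma>0$ we have
$$S=4r-2+\psi(k)-k\ \text{ (unmarked)},\qquad S=\mu_ir+\psi(k)\ \text{ (marked)}. \tag{5.4}$$
If $\sigma=0$, these expressions are lower bounds for $S$.

## 6. Singularities of $M(c_2)$ in Case I

**Proposition 6.1.** *Suppose that $w(b)=0$, and that the points $p_i$, $i\in I$, satisfy (a) or (b). Then $\mathcal A(w)>0$.*

*Proof.* Put
$$\phi(x)=x+1-\tfrac12\sqrt{(3x+2)(x+2)}\ \ (x\ge0),\qquad \phi(x)=x\ \ (x\le0).$$
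On $[0,\infty)$ the function $\phi$ is convex, with $\phi(0)=0$ and $0\le\phi'<1/7$. There it satisfies
$$\phi(x)\,(2x+2-\phi(x))=x^2/4. \tag{6.1}$$

On outer edges take $s=\phi(j)$, except that $s=\frac12+\phi(j-1)$ on marked edges with $j\ge1$. Both choices are 1-Lipschitz in $j$, and the second is at least the first. Together with convexity, this shows that $s$ is superadditive, since a vertex has at most one marked edge below it.

**The integrand $S$ is nonnegative.** If $j\le0$, then $r\ge1$, and we use (5.4). For $j\geq1$, note that linear interpolation lowers a quadratic with leading coefficient $-1$ by at most $1/4$.

On a marked edge, (6.1) gives $s(2j+1-s)=\frac14(j+1)^2+\frac14$. So $S\ge0$.

On an unmarked edge, $4r-2[\sigma>0]\ge-2s$ for integers $s\geq0$. It thus suffices that the interpolation of $s(2j-1-s)$ be at least $\lfloor(j-1)^2/4\rfloor$. This is clear for $j\le2$. For $j\ge3$, by (6.1), the interpolation is at least $\frac14j^2-3\phi(j)-\frac14$. This suffices because $\phi(j)<(j-1)/6$.

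**The sum at the root is less than $N$.** Write the reduction of $A$ as $\tau A'$, where $A'$ is a coprime pair of degrees $(n',n'-2d)$, so that $n'\ge2d$. On the top edge in the direction $p$, we have $r=\operatorname{ord}_p\tau$ and $j=\operatorname{ord}_p\Delta_{A'}$.

An inner top edge has $j=0$, or else $A'$ passes through the node of a fiber. In the latter case the edge is unmarked, and $j=1$ because $J$ is smooth. Either way $\sigma\le2r$.

Let $l$ be the number of marked top edges with $j\ge1$, and put $N'=2n'-2d+1$. The sum at the root is at most
$$2(n-n')+\tfrac l2+\phi(4n'-2d-l).$$
So we need $\frac l2+\phi(4n'-2d-l)<N'$.

Under (b) we have $l\le N'$ and $4n'-2d\le3N'$. The left side is then at most $(\frac12+\frac37)N'$.

Under (a), we use $\phi'<\frac12$ to reduce to $n'=2d$ and $l=|I|$. The inequality $\frac l2+\phi(6d-l)<2d+1$ simplifies to $(5d+2-l)^2>3d^2-4d+2$, which holds by (a).

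**Strictness.** By (5.3) we now have $\mathcal A(w)\ge0$. Suppose that some top edge is marked or has $\nu\ge3$. If it is inner and marked, then $r\ge1$ and $T=\mu_ir>0$ on it. Otherwise we may slightly increase $\sigma$ on it, since the sum at the root is less than $N$. This increases the integrand, whose slope is
$$\nu-2\sigma>0\qquad\text{or}\qquad 2(j-\lfloor s\rfloor)-2[\text{unmarked},\ \sigma<1]>0,$$
according as the edge is inner or outer.

If there is no such top edge, then (5.2) gives $\mathcal A(w)\ge2w(\Omega)$. This is positive, because $\Omega$ is a regular form of top degree near the center of $w$ on $P$. ∎

*Proof of Theorem 1.3(1).* A sheaf of Case I has $b\ne0$. Apply Proposition 6.1 with all indices and the standard weights, and then Lemma 4.2(1). ∎

## 7. Singularities in the remaining cases

A *configuration* is a finite set of *clusters*. Each cluster carries integers $1\le k\le r$. It is either *free* or placed at some $p_i$ with $i\in I$, and there is at most one cluster at each $p_i$. We require $\sum r=n$ and $\sum k\ge2d$. The *value* of a cluster is $\rho=Q/k$, where
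$$Q=4r-2+\psi(k)-k\ \text{ (free)},\qquad Q=\mu_ir+\psi(k)-\epsilon_ik\ \text{ (at }p_i).$$
Let $\rho_{\min}$ be the minimum of $\sum\rho$ over all configurations. Put $\theta_I=3d-3+\#\{i\in I:\epsilon_i=0\}$.

**Proposition 7.1.** *If $w(b)>0$, then $\mathcal A(w)\ge(\rho_{\min}-\theta_I)\,w(b)$.*

*Proof.* Write $k=-j$. On an outer edge $w_D(b)>w_D(a)$. So the disc contains $r$ roots of $a$ and $r-k\geq0$ roots of $b$, and $u=w_D(b)-w_D(A)$.

Take $s=j$ on the bounded outer edges. Then $\sigma$ is additive at outer vertices that are not exits, and the sum at the root is at most $2n-2d<N$. Moreover $u_i\ge u_0-\int k$, where the integral is over the outer edges containing $p_i$. Hence (5.3) and (5.4) give
$$\mathcal A(w)\ge-\theta_Iu_0+\int_{\rm outer}Q,$$
with the free formula for $Q$ on unmarked edges. On every outer edge $Q\ge0$, since $k\le r$, and $k\le-1$ when $r=0$. On unbounded edges $Q=0$.

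For almost every $\lambda\in(0,u_0)$, consider the maximal discs with $u=\lambda$. They are disjoint, lie on outer edges and have $k\ge1$. They contain all $n$ roots of $a$ and at most $n-2d$ roots of $b$. So they form a configuration. Since $u$ has slope $-k$, integrating over $\lambda$ gives $\int Q\ge\rho_{\min}u_0$. ∎

**Lemma 7.2.** *Take all indices and the standard weights, so that $\theta_I=\theta$, and let $n\ge2d$. Then $\rho_{\min}>\theta$ if and only if (1.1) holds.*

*Proof.* Solving $\rho=Q/k$ for $r$ gives $r=R_k(\rho)$, where
$$R_k(\rho)=\tfrac m4\big(k\rho-\psi(k)\big),\qquad \tfrac12\big(k\rho+k-\psi(k)\big),\qquad \tfrac14\big(k\rho+k-\psi(k)+2\big).$$
The three formulas are for a cluster at a fiber of multiplicity $m\ge3$, a cluster at a double fiber, and a free cluster.

Let $l$ be the number of fibers of multiplicity at least $3$ other than the one carrying the cluster. Maximizing $R_k(\theta)$ amounts to maximizing $k(3d-2+l)-\psi(k)$. We have $\psi(k+1)-\psi(k)=\lceil3k/2\rceil$. Summing these differences shows that the maximum over $k\ge2d$ is $B(l)$.

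So (1.1) says that $n>\theta$, and that $n>R_k(\theta)$ for all $k\ge2d$ and all types of cluster.

If $n\le\theta$, then $n$ free clusters with $r=k=1$ have total value $n\le\theta$. If $n>\theta$, the maximum over $k\geq 2d$ is attained at some $k\le n$. A failure of (1.1) then gives a single cluster with $r=n$ and $\rho\le\theta$. This proves necessity.

Conversely, assume (1.1), and suppose that a configuration has $\sum\rho\le\theta$. It has at least two clusters. It suffices to show that $r<n\rho/\theta$ for each of them, since summing gives $n<n$.

Fix a cluster. The function
$$\Gamma(x)=\max_{k\ge0}R_k(x)-nx/\theta$$
is convex, and we must show $\Gamma(\rho)<0$. If $m\ge3$, then $\rho>0$ and $\Gamma(0)=0$. For the other two types, $\rho\ge1$ and $\Gamma(1)=1-n/\theta<0$. So it is enough to find $x\ge\rho$ with $\Gamma(x)<0$.

If $l\ge1$, the maximum defining $\Gamma(\theta)$ is attained at some $k\ge2d$. Hence $\Gamma(\theta)<0$.

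If $l=0$, every other cluster has value at least $1$, so $\rho\le\theta-1$. Let $\Gamma^{\rm ev}\le\Gamma$ be defined using only even $k$. At $\theta$ its maximum is attained at $k=2d$, so $\Gamma^{\rm ev}(\theta)<0$. By convexity $\Gamma^{\rm ev}(\theta-1)<0$. But the maximum defining $\Gamma(\theta-1)$ is attained at the even number $k=2d-2$. Hence $\Gamma(\theta-1)<0$. ∎

Propositions 6.1 and 7.1, with Lemmas 7.2 and 4.2(2), prove the "if" part of Theorem 1.4.

## 8. Examples of non-canonical singularities

Take a divisorial valuation of a finite extension of $\mathbb C(P)(t_1,\dots,t_g)$, and choose preimages $[U_i]$ of the points $[A(p_i)]$. By Proposition 3.4, these data define a valuation $w$ on a main component.

Suppose that $m_i\ge3$ and $w(A(p_i))=0$. Then we can choose $[U_i]$ so that $w(\Psi_i)=0$. We always make this choice, and then
$$2w(W_i)=w(\Delta(p_i)). \tag{8.1}$$

*Proof of Theorem 1.3(2).* Let $\Lambda_0$ be the least integer violating (a). Then $3d+3\le\Lambda_0\le4d+2$. Put
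$$j=6d+1-\Lambda_0,\qquad e=4d+3-\Lambda_0,\qquad s=\lfloor(e-1)/2\rfloor.$$

Choose distinct points $p_1=0,p_2,\dots,p_{\Lambda_0}$. Set $g_3=t^j\prod_{i=2}^{\Lambda_0}(t-p_i)$, and let $g_2$ be general. By Bertini's theorem the discriminant is squarefree, and it is nonzero at the $p_i$. Let $X$ have this Jacobian, with fibers of multiplicity at least $3$ over these points and over $\Lambda-\Lambda_0$ further points. The further points can only lower $w(\omega)$.

Let $n=2d$, $b=1$ and $a=\sum_{i=0}^{2d}a_it^i$. Then $\Omega=\bigwedge da_i$ and $\Delta=a^3+g_2a+g_3$. Take the monomial valuation with
$$w(a_i)=j-\min(i,s),\qquad w(t_l)=\big[\,l\le\lfloor(j-1)/2\rfloor\,\big].$$
Then $w(\Delta(0))\ge j$, and $w(\Delta(p_i))\ge j-s$ for $2\le i\le\Lambda_0$. Also $w(\Delta(t_l))\ge j$ whenever $w(t_l)=1$. Proposition 4.1 and (8.1) give
$$\begin{aligned}2w(\omega)&\le2N(j-s)+s(s+1)-\lfloor(j-1)^2/4\rfloor-j-(\Lambda_0-1)(j-s)\\&=je-\lfloor(e-1)^2/4\rfloor-\lfloor(j+1)^2/4\rfloor.\end{aligned}$$
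The last expression is an integer, and it is at most
$$\tfrac12\big((5d+2-\Lambda_0)^2-(3d^2-4d+2)\big)+\tfrac12\le\tfrac12.$$
Hence $w(\omega)\le0$.

The center of $w$ lies over $A=(0,1)$. There $\Delta=g_3$ is not a square, so the center consists of sheaves of Case I. Now apply Lemma 4.2(1). ∎

*Proof of the "only if" part of Theorem 1.4.* By Lemmas 4.2(2) and 7.2, it suffices to construct, for each configuration, a valuation with $2w(\omega)\le\sum\rho-\theta$.

Take $a$ monic. Let $\gamma$ be the leading coefficient of $b$, and let $z_1,\dots,z_{N-1}$ be the roots of $ab$. Since
$$q=-ab\Big(\frac{d\gamma}\gamma+\sum\pm\frac{dz_l}{t-z_l}\Big),$$
we have $\Omega=\pm\gamma^{N-1}V(z)\,d\gamma\wedge\bigwedge dz_l$.

Assign to each cluster $r$ roots of $a$, $r-k$ roots of $b$, and $s=\lfloor(4r-k-1)/2\rfloor$ of the $t_l$. This is possible because $\sum k\ge2d$. The *center* of a cluster is its point $p_i$, or one of its roots of $a$ if it is free.

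Take the monomial valuation in which $\gamma$ has weight $1$ and the differences between the other members of a cluster and its center have weight $1/k$. The remaining coordinates have weight $0$.

At the members of a cluster and at its center, $w(a)\geq r/k$ and $w(b)\ge r/k$. So $w(\Delta(t_l))\ge4r/k$ for $t_l$ in a cluster, and $w(\Delta(t_l))\ge1$ for the other $t_l$. With $\sigma=2r-k$ we obtain
$$\begin{aligned}2w(\omega_0)&\le2N-g+\sum\frac{\sigma(\sigma+1)-2[\text{free}]+s(s+1-4r+k)}k\\&=3-3d+\sum\frac{4r+\psi(k)-k-2[\text{free}]}k.\end{aligned}$$

If $p_i$ carries a cluster, then $2w(W_i)\ge(4-4/m_i)\,r/k$ by (3.1). If it does not and $m_i\ge3$, then $2w(W_i)\ge1$ by (8.1). Subtracting these terms gives $2w(\omega)\le\sum\rho-\theta$. ∎

## 9. The Kodaira dimension

*Proof of Theorem 1.5.* The statements on existence, dimension and other components were proved in Section 3. Let $\tilde{\mathcal M}$ be a resolution of a main component on which $h$ is a morphism, and let $\mathsf h$ be the pullback of the hyperplane class. The general fibers of $h$ are unions of abelian varieties, so $\kappa(\mathcal M)\le N$.

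By (3.1) we have $m_i\lambda_i\sim\mathsf h$. The square of $\omega_0$ is defined over $\mathbb C(\mathcal M)$ and is homogeneous of degree $4N-4g=8-4d$ in $A$. So Proposition 4.1 gives
$$\mathcal K\sim_{\mathbb Q}2\Big(d-2+\sum(1-1/m_i)\Big)\mathsf h.$$

We choose a set $I$ with $|I|\le3$, and a section $G'$ of a line bundle on $\tilde{\mathcal M}$ of class $c'\mathsf h$. Put $G=G'\prod_{i\notin I}W_i(U_i)$. Suppose that $w(G\omega)>0$ for all $w$. Then $G\omega$ is regular on $\tilde{\mathcal M}$, so $K_{\tilde{\mathcal M}}-\varepsilon\mathsf h$ is $\mathbb Q$-effective, where
$$\varepsilon=2\Big(d-2+\sum_{i\in I}(1-1/m_i)\Big)-c'.$$
If $\varepsilon>0$, this gives $\kappa(\mathcal M)\ge N$.

First take $G'=b(p)^c$, for a fixed point $p$ and an integer $c\geq0$. With the standard weights,
$$2w(G\omega)\ge\mathcal A(w)+2c\,w(b).$$
Since $|I|\le3$ satisfies (a), Proposition 6.1 covers the valuations with $w(b)=0$. For the others, Proposition 7.1 shows that it suffices to have $\rho_{\min}>\theta_I-2c$.

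A free cluster has $\rho\ge\min(k,5)$. A cluster at $p_i$ has $\rho\ge\mu_i-\epsilon_i+\psi(k)/k$. The function $\psi(k)/k$ is increasing, with values $0,1,\frac53,\frac52$ at $k=1,2,3,4$. Order the multiplicities so that $m_1\ge m_2\ge\cdots$. Using $\sum k\ge2d$, we obtain the following table. The indices in $I$ exist because $\kappa(X)=1$.

| Case | $I$ | $c$ | $\theta_I-2c$ | $\rho_{\min}$ | $\varepsilon$ |
|---|---|---|---|---|---|
| $d\ge3$ | $\emptyset$ | $2d-5$ | $7-d$ | $\ge5$ | $1$ |
| $d=2$, $m_1=2$ | $\{1\}$ | $0$ | $3$ | $\ge7/2$ | $1$ |
| $d=2$, $m_1\ge3$ | $\{1\}$ | $1$ | $2$ | $>5/2$ | $1-2/m_1$ |
| $d=1$, $m_1=2$ | $\{1,2,3\}$ | $0$ | $0$ | $>0$ | $1$ |
| $d=1$, $m_1>m_2=2$ | $\{1,2\}$ | $0$ | $1$ | $>1$ | $1-2/m_1$ |
| $d=1$, $\frac1{m_1}+\frac1{m_2}<\frac12$ | $\{1,2\}$ | $1$ | $0$ | $>0$ | $1-\frac2{m_1}-\frac2{m_2}$ |

The remaining case is $d=1$, $m_2\in\{3,4\}$ and $m_1\le6$. Take $I=\{1,2\}$, and let $G'$ be the linear form in $U_2$ that vanishes at $\pm\mathcal O(F_2)|_{F_2}$. Then $b(p_2)$ divides the sextic form $\Psi_2G'^2$. So (5.1) holds for this sextic with $(\mu_2,\epsilon_2)=(6/m_2,1)$.

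With this weight at $p_2$ and the standard weight at $p_1$, we have $2w(G\omega)\ge\mathcal A(w)$ and $\theta_I=1$. A cluster with $k\ge2$ has value greater than $1$. A cluster with $k=1$ has value at least $2/3$ at $p_1$, at least $1/2$ at $p_2$, and at least $1$ if it is free. Since $\sum k\ge2$, we get $\rho_{\min}>1$. Finally $\varepsilon=2-2/m_1-3/m_2>0$. ∎

## References

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.

[EL] G. Ellingsrud, M. Lehn, Irreducibility of the punctual quotient scheme of a surface, *Ark. Mat.* 37 (1999).

[Fr] R. Friedman, Rank two vector bundles over regular elliptic surfaces, *Invent. Math.* 96 (1989).

[FM] R. Friedman, J. Morgan, *Smooth Four-Manifolds and Complex Surfaces*, Springer, 1994.

[FMW] R. Friedman, J. Morgan, E. Witten, Vector bundles over elliptic fibrations, *J. Algebraic Geom.* 8 (1999).

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge Univ. Press, 2010.

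[HT] D. Huybrechts, R. Thomas, Deformation-obstruction theory for complexes via Atiyah and Kodaira–Spencer classes, *Math. Ann.* 346 (2010).

[Ku] S. Kunzweiler, Differential forms on hyperelliptic curves with semistable reduction, arXiv:1902.07784.

[Li] J. Li, Kodaira dimension of moduli space of vector bundles on surfaces, *Invent. Math.* 115 (1994).

[LLR] Q. Liu, D. Lorenzini, M. Raynaud, Néron models, Lie algebras, and reduction of curves of genus one, *Invent. Math.* 157 (2004).

[MN] M. Mustață, J. Nicaise, Weight functions on non-archimedean analytic spaces and the Kontsevich–Soibelman skeleton, arXiv:1212.6328.

[Te] M. Temkin, Metrization of differential pluriforms on Berkovich analytic spaces, arXiv:1410.3079.

[Y1] K. Yamada, The Kodaira dimension and singularities of moduli of stable sheaves on some elliptic surfaces, arXiv:1908.05027.

[Y2] K. Yamada, Perspective and open problems on birational properties and singularities of moduli scheme of sheaves on surfaces, arXiv:2404.05549.
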